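\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\SetF}{\Set^{\FF}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\app}{\mathbin{@}}
\newcommand{\ls}{_{\lambda,\Sigma}}
\newcommand{\DD}{\langle D,D\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Higher-Order Recursion Schemes via One Recursion Principle]
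{Semantics of Higher-Order Recursion Schemes via One Recursion Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\'amek, Milius and Velebil proved that rational $\lambda$-terms form
the initial iterative $H$-monoid in the category of sets in context, and
that guarded higher-order recursion schemes are uniquely solvable in
this monoid. Their proof equips the monad of free iterative algebras
with a strength and then applies a solution theorem for that monad. We
give a short proof in which no such monad occurs. An iterative algebra
uniquely solves every colimit of finitely presentable equations. One
application of this fact gives a recursion principle, from which the
monoid laws and initiality follow by uniqueness. A second application
solves the schemes. The argument covers all finitary point-strong
endofunctors of monoidally locally finitely presentable categories.
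\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper concerns the categorical semantics of higher-order recursion
schemes given by J.~Ad\'amek, S.~Milius and J.~Velebil~\cite{AMV}. Such
a scheme, a notion going back to W.~Damm~\cite{D}, defines finitely many
nonterminals by equations whose right-hand sides use application,
$\lambda$-abstraction and terminals from a signature~$\Sigma$. Unfolding
the equations produces infinite terms.

\begin{exa}
For a unary terminal $\sigma$ the scheme $p=\lambda x.\,\sigma(x\app p)$
unfolds to
\[\lambda x.\,\sigma\bigl(x\app\lambda x.\,\sigma(x\app\cdots)\bigr).\]
This tree is \emph{rational}: it has only finitely many distinct subtrees.
\end{exa}

In the setting of M.~Fiore, G.~Plotkin and D.~Turi~\cite{FPT}, terms
modulo $\alpha$-conversion form a presheaf. The term constructors make
it an algebra for a functor $H\ls$, and substitution makes it a monoid.
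Our aim is a simple proof of the main result of~\cite{AMV}, namely
Corollary~4.19 and Theorems~5.7 and~6.8 there. The definitions are
recalled below.

\begin{thm}\label{main}
Let $\Sigma$ be a finitary signature.
\begin{enumerate}[\rm(1)]
\item The rational $\lambda$-$\Sigma$-terms, with simultaneous
substitution, form the initial iterative $H\ls$-monoid.
\item Each guarded higher-order recursion scheme has exactly one
solution in this monoid.
\item Each higher-order recursion scheme has a least solution in every
Scott model.
\end{enumerate}
\end{thm}

We also obtain the general forms of (1) and~(2), for a finitary
point-strong functor~$H$ on a monoidal category
\cite[Theorem~4.17, Remark~5.9]{AMV}.

The difficulty is that an iterative algebra $A$ is only required to solve
finitely presentable equations, whereas substitution is defined on
$R\otimes R$, where $R$ is the presheaf of rational terms, and this
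object is not finitely presentable. The authors of~\cite{AMV} remark
that they have no elementary proof of~(1). They construct the rational
monad of~$H$, prove it point-strong, and derive the monoid from the
strength. Initiality is then a separate, long computation with
composites of equation morphisms, and (2) is reduced to the solution
theorem for rational monads of~\cite{AMV1}.

We use instead that unique solvability passes to colimits of equations.
This gives, for \emph{every} iterative algebra $A$, every pointed
object~$Y$ and every $f\colon Y\to A$, a unique extension
$R\otimes Y\to A$ of~$f$ that commutes with the constructors
(Theorem~\ref{rec}). Since $A$ is arbitrary, initiality is one more
instance of uniqueness, just like associativity. A guarded scheme turns
into a single equation on $R\otimes Y$, to which the same colimit
argument applies. So the rational monad, its strength, the calculus of
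composite equations and the solution theorem of~\cite{AMV1} are all
dispensed with. We use no result of~\cite{AMV}. From~\cite{FPT} we take
the tensor product and the strength of~$H\ls$, which are needed to state
the theorem.

\smallskip\noindent
{\bf Related Work.}
The special case of Theorem~\ref{rec} in which $A$ is a free iterative
algebra occurs, with a colimit argument, inside the proof of
\cite[Theorem~4.10]{AMV}. For completely iterative algebras, where no
finiteness is involved, initiality is proved by comparing two solutions
of one equation in \cite[Theorem~4.18]{AMV}. Deducing the monoid laws
from a recursion principle with parameters is a known method. For
initial algebras, where it also gives initiality, see M.~Fiore~\cite{F}
and M.~Fiore and P.~Saville~\cite{FS}. For terminal coalgebras see
R.~Matthes and T.~Uustalu~\cite{MU} and R.~Matthes, K.~Wullaert and
B.~Ahrens~\cite{MWA}. Our contribution is to carry this method over to
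iterative algebras and to derive both (1) and~(2) from it.

Section~\ref{alg} gives short proofs of known facts. The finite pool of
names in Lemma~\ref{rat} is an idea that S.~Milius and
T.~Wi\ss mann~\cite{MW} used for nominal sets. Unions of finitely
generated subcoalgebras are studied in~\cite{MPW}, Lemma~\ref{fp} can be
found in~\cite{AMV,AMSW}, and the metric on trees is that of~\cite{AN}.
Part~(3) is an application of Kleene's theorem, here as in~\cite{AMV}; it
is included for completeness.

\section{Rational Terms as an Algebra}\label{alg}

\begin{notation}
\emph{Contexts} are the finite subsets of a countably infinite
set~$\Var$. With all functions between them they form a category~$\FF$.
A \emph{presheaf} is an object $X$ of $\SetF$, and we call $X\gamma(t)$ a
\emph{renaming} of~$t$. We put $V(\Gamma)=\Gamma$ and
$\delta X(\Gamma)=X(\Gamma+1)$, and write $*$ for the new variable of
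$\Gamma+1$. The functor
\[H\ls X=X\times X+\delta X+\coprod_{\sigma\in\Sigma}X^{\mathrm{ar}(\sigma)}\]
preserves inclusions and is finitary, that is, it preserves filtered
colimits. In this section we omit the subscripts $\lambda,\Sigma$.

A presheaf is \emph{polynomial} if it is a finite coproduct of
representables~$V^n$, and \emph{finitely generated} if it is a quotient
of a polynomial one. Polynomial presheaves are closed under finite
products. An object is \emph{finitely presentable} if its hom-functor is
finitary.
\end{notation}

\begin{lem}\label{fp}
A presheaf is finitely presentable iff it is finitely generated.
\end{lem}

\begin{proof}
Any presheaf $X$ is the directed union of its finitely generated
subpresheaves. If $X$ is finitely presentable, $\id_X$ factors through
one of them.

Conversely, let $K\subseteq P\times P$ be the kernel of a surjection
$P\to X$ with $P$ polynomial. An element $u\in K(\Gamma)$ is a tagged
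tuple of at most $n$ variables, with $n$ depending only on~$P$. If
$|\Gamma|>n+1$, choose $\Delta\subseteq\Gamma$ of size $n+1$ containing
these variables, and a retraction $\gamma\colon\Gamma\to\Delta$. Then $u$
is a renaming of $K\gamma(u)$. So $K$ is generated by its finitely many
elements in one context of each size $\le n+1$. Hence $X$ is a
coequalizer of two morphisms between polynomial presheaves, and these
presheaves are finitely presentable by the Yoneda lemma.
\end{proof}

\begin{defi}[see \cite{AMV1}]
Let $a\colon HA\to A$ be an algebra for an endofunctor~$H$. An
\emph{equation} in $A$ is a morphism $e\colon X\to HX+A$. A
\emph{solution} of $e$ is a morphism $x\colon X\to A$ with
\[x=[a\cdot Hx,\id_A]\cdot e.\]
We call $e$ finitely presentable if $X$ is. The algebra is
\emph{iterative} if each finitely presentable equation has exactly one
solution, and \emph{completely iterative} if each equation has.
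\end{defi}

\begin{notation}\label{terms}
We consider finite and infinite ordered trees whose nodes carry a
variable (no child), $\lambda x$ (one child), $@$ (two children) or
$\sigma\in\Sigma$ ($\mathrm{ar}(\sigma)$ children). Two trees are
$\alpha$-equivalent if their cuttings at each finite depth are. A
\emph{term} in context $\Gamma$ is the class $[U]$ of a tree $U$ with
free variables in~$\Gamma$. Terms form a presheaf~$T$. A term is
\emph{finite} or \emph{rational} if it contains such a tree; this defines
$F(\Gamma)\subseteq R(\Gamma)\subseteq T(\Gamma)$.

The \emph{nameless form} of a tree is obtained by erasing the names at
the $\lambda$-nodes and labelling each bound leaf by the number of
$\lambda$-nodes between it and its binder. Finite trees are
$\alpha$-equivalent iff their nameless forms agree~\cite{dB}, and by
cutting the same holds for all trees. Every nameless tree whose numbers
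all point to $\lambda$-nodes comes from a named one: use a fresh name for
each depth. We therefore identify terms with such nameless trees.
Renaming then just relabels the free leaves.

Adding a new root gives an algebra $\tau\colon HT\to T$; in the case of
$\lambda\colon T(\Gamma+1)\to T(\Gamma)$ the leaves $*$ become bound to
that root. Let $\eta\colon V\to T$ be the inclusion of variables.
Removing the root gives an inverse
\[r\colon T\to HT+V\]
of $[\tau,\eta]$. The terms occurring in $r(t)$ are the \emph{immediate
subterms} of~$t$. A subpresheaf $S\subseteq T$ is a \emph{subcoalgebra}
if $r$ restricts to $S\to HS+V$, that is, if $S$ is closed under
immediate subterms. As $r$ is natural, it suffices to check this on
generators of~$S$.
\end{notation}

\begin{lem}\label{cia}
The algebra $T$ is completely iterative.
\end{lem}

\begin{proof}
Let $e\colon X\to HX+T$. For morphisms $x,x'\colon X\to T$ write
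$x\equiv_k x'$ if the terms $x_\Gamma(p)$ and $x'_\Gamma(p)$ agree at all
depths $<k$, for all $\Gamma$ and~$p$. The distance
$\inf\{2^{-k}: x\equiv_kx'\}$ is a complete metric: a Cauchy sequence
stabilizes at each depth, and its limit is natural because renaming acts
leaf by leaf. The space is nonempty, as it contains the constant morphism
with value $\lambda y.y$. Since $\tau$ adds a root, the map
$x\mapsto[\tau\cdot Hx,\id]\cdot e$ takes $\equiv_k$ to $\equiv_{k+1}$.
By Banach's theorem it has exactly one fixed point.
\end{proof}

\begin{lem}\label{rat}
A term $t\in T(\Gamma)$ is rational iff it lies in a finitely generated
subcoalgebra of~$T$.
\end{lem}

\begin{proof}
Let $t=[U]$ with $U$ rational. Only finitely many variables occur in~$U$.
Regard each subtree of~$U$ as a term in the context of its own free
variables. This is a finite list of terms. Their immediate subterms, and
$t$ itself, are renamings of terms on the list. So the list generates the
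required subcoalgebra.

Conversely, let $t$ lie in a subcoalgebra $S$ with finitely many
generators, in contexts of size at most~$n$. Then each term of $S$ has at
most $n$ free variables. Fix a context $\Delta\supseteq\Gamma$ with
$|\Delta|>n$. Each $u$ in the finite set $S(\Delta)$ satisfies an
equation of one of the forms
\[u=x,\qquad u=u_1\app u_2,\qquad u=\sigma(u_1,\dots,u_k),\qquad
u=\lambda x.u_1\]
with $x\in\Delta$ and $u_i\in S(\Delta)$. Indeed, if $u=\lambda(b)$ with
$b\in S(\Delta+1)$, choose $x\in\Delta$ not free in~$u$, and obtain $u_1$
from $b$ by renaming $*$ to~$x$. Fix one equation for each~$u$ and unfold
this finite system into named trees~$U_u$. Every subtree of $U_u$ is some
$U_{u'}$, so $U_u$ is rational. The terms $[U_u]$ satisfy the same
equations as the terms~$u$, so by induction on $k$ they agree with them
at all depths $<k$. Thus $[U_u]=u$. Finally, the inclusion
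$\Gamma\subseteq\Delta$ takes $t$ to some $u\in S(\Delta)$ with the same
nameless tree, whence $t=[U_u]$.
\end{proof}

\begin{thm}\label{R}
The rational terms form a subalgebra $\varrho\colon HR\to R$ of~$T$ that
contains the variables and has the following properties.
\begin{enumerate}[\rm(R1)]
\item The morphism $[\varrho,\eta]\colon HR+V\to R$ has an inverse~$r$.
\item The coalgebra $(R,r)$ is a filtered colimit of coalgebras
$w_j\colon W_j\to HW_j+V$ with $W_j$ finitely presentable.
\item The algebra $(R,\varrho)$ is iterative.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{rat}, $R$ is the union of the finitely generated
subcoalgebras of~$T$. This union is directed, so $R$ is a subcoalgebra
and, by Lemma~\ref{fp}, (R2) holds. If all immediate subterms of $t$ are
rational, they lie in one finitely generated subcoalgebra, and adding $t$
to its generators gives another one. So $t$ is rational. Hence $R$ is a
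subalgebra containing~$V$, and (R1) holds.

Let $e\colon X\to HX+R$ be finitely presentable. By Lemma~\ref{cia} it
has exactly one solution $x\colon X\to T$, and we need only show
$x[X]\subseteq R$. Now $e$ factors through $HX+S$ for a finitely
generated subcoalgebra~$S$. As $x$ is a solution, each term in $x[X]$
lies in~$S$ or has its immediate subterms in $x[X]$. Thus $x[X]\cup S$ is
a finitely generated subcoalgebra, and so it is contained in~$R$.
\end{proof}

\section{Algebras with Substitution}\label{mon}

\noindent
From now on we argue in the generality of \cite[Section~4]{AMV}.

\begin{defi}
A strict monoidal category $(\WW,\otimes,I)$ is \emph{monoidally locally
finitely presentable} if
\begin{enumerate}[(i)]
\item $\WW$ is locally finitely presentable;
\item the finitely presentable objects include $I$ and are closed
under~$\otimes$;
\item $\otimes$ is finitary in each variable, and each $-\otimes Y$
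preserves finite coproducts.
\end{enumerate}
Objects and morphisms of $I/\WW$ are called \emph{pointed}; a tensor
product of pointed objects is pointed by the product of the points. A
\emph{point-strength} of an endofunctor $H$ is a family
$s_{X,Y}\colon HX\otimes Y\to H(X\otimes Y)$, natural in the pointed
objects $X$ and~$Y$, with
\[s_{X,I}=\id\qquad\text{and}\qquad
s_{X,Y\otimes Z}=s_{X\otimes Y,Z}\cdot(s_{X,Y}\otimes Z).\]
\end{defi}

\begin{exa}[see \cite{FPT}]\label{setf}
The category $\SetF$ is monoidal with unit $V$. The elements of
$(X\otimes Y)(\Gamma)$ are the formal substitutions $t[u]$, with
$t\in X(\Delta)$ and $u\colon\Delta\to Y(\Gamma)$, modulo
$(X\gamma(t))[u]=t[u\cdot\gamma]$. This tensor corresponds to composition
of finitary set functors, so we may treat it as strict. The functor
$H\ls$ is point-strong: $s$ applies $u$ to each component of a tuple, and
on the summand $\delta X$ it takes $t[u]$ to $t[u^+]$. Here
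$u^+\colon\Delta+1\to Y(\Gamma+1)$ extends $u$ by sending $*$ to the
point of~$Y$ at~$*$.

Condition (i) holds in every presheaf category. Condition (iii) follows
from the description of~$\otimes$, since finite powers commute with
filtered colimits. For (ii) use Lemma~\ref{fp}: if $X$ is a quotient of
$\coprod_iV^{n_i}$, then $X\otimes Y$ is a quotient of
$\coprod_iY^{n_i}$, which is finitely generated when $Y$ is.
\end{exa}

\begin{defi}
Let $(B,b)$ and $(A,a)$ be $H$-algebras, and let $B$ and $Y$ be pointed.
A morphism $g\colon B\otimes Y\to A$ is a \emph{$Y$-homomorphism} if
\[g\cdot(b\otimes Y)=a\cdot Hg\cdot s_{B,Y}.\]
In particular, the $I$-homomorphisms are the algebra homomorphisms. An
\emph{$H$-monoid}~\cite{FPT} is an algebra $A$ with a monoid structure
whose multiplication $A\otimes A\to A$ is an $A$-homomorphism, the point
of $A$ being the unit. It is \emph{iterative} if its algebra is.
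Morphisms of $H$-monoids preserve both structures.
\end{defi}

\begin{lem}\label{comp}
Let $g\colon B\otimes Y\to A$ be a $Y$-homomorphism.
\begin{enumerate}[\rm(a)]
\item If $h\colon A\to A'$ is a homomorphism, $k\colon B'\to B$ a pointed
homomorphism and $u\colon Y'\to Y$ a pointed morphism, then
$h\cdot g\cdot(k\otimes u)$ is a $Y'$-homomorphism.
\item If $A$ and $g$ are pointed and $g'\colon A\otimes Z\to A'$ is a
$Z$-homomorphism, then $g'\cdot(g\otimes Z)$ is a
$(Y\otimes Z)$-homomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), naturality of $s$ gives
\[h\cdot g\cdot(k\otimes u)\cdot(b'\otimes Y')
=h\cdot a\cdot Hg\cdot s\cdot(Hk\otimes u)
=a'\cdot H\bigl(h\cdot g\cdot(k\otimes u)\bigr)\cdot s.\]
For (b), naturality and the second axiom of $s$ give
\begin{align*}
g'\cdot(g\otimes Z)\cdot(b\otimes Y\otimes Z)
&=a'\cdot Hg'\cdot s_{A,Z}\cdot(Hg\otimes Z)\cdot(s_{B,Y}\otimes Z)\\
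&=a'\cdot H\bigl(g'\cdot(g\otimes Z)\bigr)\cdot s_{B,Y\otimes Z}.
\qedhere
\end{align*}
\end{proof}

\section{Initiality of the Rational $H$-Monoid}\label{init}

\begin{asm}\label{asm}
In this section and the next, $H$ is a finitary point-strong endofunctor
of a monoidally locally finitely presentable category, and
$\varrho\colon HR\to R$, $\eta\colon I\to R$ satisfy (R1)--(R3) with $I$
in place of~$V$.
\end{asm}

\begin{rem}\label{tail}\hfill
\begin{enumerate}[(1)]
\item By Theorem~\ref{R} and Example~\ref{setf} the assumption holds for
$H\ls$ and~$R\ls$.

\item For general $H$ it holds for the free iterative algebra on~$I$, by
the way this algebra is constructed in~\cite{AMV1}: the finitely
presentable coalgebras for $H(-)+I$ form a filtered diagram, the
structure of its colimit is invertible, and the inverse makes the colimit
the free iterative $H$-algebra on~$I$. Theorem~\ref{main} does not depend
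on this citation.

\item A morphism from a finitely presentable object into a filtered
colimit factors through some stage~$j_0$. Replacing the index category by
its coslice under $j_0$ does not change the colimit. So we may assume
that the morphism factors through all stages, compatibly. Applied to
points, this shows that each pointed object is a filtered colimit of
pointed finitely presentable objects and pointed morphisms. Likewise, we
take the diagram in (R2) and its colimit cocone to be pointed.
\end{enumerate}
\end{rem}

Equations in an algebra $A$ are the coalgebras for $H(-)+A$. Their
colimits are therefore formed on the underlying objects.

\begin{lem}\label{colim}
In an iterative algebra, every colimit of finitely presentable equations
has exactly one solution.
\end{lem}

\begin{proof}
For a coalgebra homomorphism $k\colon(X',e')\to(X,e)$ and any
$x\colon X\to A$ we have
\[[a\cdot Hx,\id]\cdot e\cdot k=[a\cdot H(x\cdot k),\id]\cdot e'.\]
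So precomposition with $k$ preserves solutions, and the unique solutions
$x_j$ of the equations $e_j$ in the diagram form a cocone. Let
$k_j\colon(X_j,e_j)\to(X,e)$ be the colimit injections. By the same
identity, $x$ solves $e$ iff each $x\cdot k_j$ solves~$e_j$, that is, iff
$x\cdot k_j=x_j$ for all~$j$. Exactly one $x$ has this property.
\end{proof}

We say that $g\colon R\otimes Y\to A$ \emph{extends} $f\colon Y\to A$ if
$g\cdot(\eta\otimes Y)=f$.

\begin{thm}[Recursion principle]\label{rec}
Let $A$ be an iterative algebra and $Y$ a pointed object. Every morphism
$f\colon Y\to A$ extends to a unique $Y$-homomorphism
$f^\flat\colon R\otimes Y\to A$.
\end{thm}

\begin{proof}
Since $r\otimes Y$ has the inverse $[\varrho\otimes Y,\eta\otimes Y]$, the
$Y$-homomorphisms extending $f$ are precisely the solutions of
\[R\otimes Y\xrightarrow{\;r\otimes Y\;}HR\otimes Y+Y
\xrightarrow{\;s+f\;}H(R\otimes Y)+A.\]
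Write $Y$ as a filtered colimit $y_l\colon Y_l\to Y$ of pointed finitely
presentable objects. As $\otimes$ is finitary and $s$ is natural, the
above equation is the colimit, over all $(j,l)$, of the equations
\[W_j\otimes Y_l\xrightarrow{\;w_j\otimes Y_l\;}HW_j\otimes Y_l+Y_l
\xrightarrow{\;s+f\cdot y_l\;}H(W_j\otimes Y_l)+A.\]
These are finitely presentable, so Lemma~\ref{colim} applies.
\end{proof}

The case $Y=I$ says that $R$ is the free iterative algebra on~$I$.

\begin{thm}\label{initial}
There is exactly one multiplication $m$ making $(R,\varrho)$ an
$H$-monoid with unit~$\eta$. This is the initial iterative $H$-monoid.
\end{thm}

\begin{proof}
The left unit law and the $H$-monoid law say that $m$ is an
$R$-homomorphism extending $\id_R$. By (R3) and Theorem~\ref{rec} they
have the unique solution $m=\id_R^\flat$. This morphism is pointed, since
$m\cdot(\eta\otimes\eta)=m\cdot(\eta\otimes R)\cdot\eta=\eta$.

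Let $A$ be an iterative $H$-monoid with unit $i$ and
multiplication~$m_A$. By Theorem~\ref{rec} there is exactly one algebra
homomorphism $h\colon R\to A$ with $h\cdot\eta=i$. It remains to verify
the three identities
\[
\begin{array}{r@{\;}c@{\;}l@{\qquad}l@{\qquad}l}
m\cdot(R\otimes\eta)&=&\id_R,&Y=I,&f=\eta,\\[2pt]
m\cdot(m\otimes R)&=&m\cdot(R\otimes m),&Y=R\otimes R,&f=m,\\[2pt]
h\cdot m&=&m_A\cdot(h\otimes h),&Y=R,&f=h.
\end{array}
\]
In each row both sides are $Y$-homomorphisms, by Lemma~\ref{comp}. Both
sides extend~$f$, by the left unit laws $m\cdot(\eta\otimes R)=\id$ and
$m_A\cdot(i\otimes A)=\id$. Hence both are~$f^\flat$.
\end{proof}

\begin{cor}\label{subst}
Rational $\lambda$-$\Sigma$-terms are closed under simultaneous
substitution, and with it they form the initial iterative
$H\ls$-monoid.
\end{cor}

\begin{proof}
We must identify~$m$. Simultaneous substitution
$m^T\colon T\otimes T\to T$ takes $t[u]$ to the nameless tree $t$ with
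$u(y)$ grafted at each free leaf~$y$. It takes $y[u]$ to $u(y)$, commutes
with $@$ and the terminals, and takes $(\lambda t)[u]$ to
$\lambda(m^T(t[u^+]))$. In other words, $m^T\cdot(\eta\otimes T)=\id$ and
$m^T$ is a $T$-homomorphism. For the inclusion $k\colon R\to T$, both
$k\cdot m$ and $m^T\cdot(k\otimes k)$ are thus $R$-homomorphisms
extending~$k$. They agree by Lemma~\ref{cia} and Theorem~\ref{rec}.
\end{proof}

\begin{rem}
If $A$ is completely iterative, the first sentence of the proof of
Theorem~\ref{rec} suffices, and only (R1) is used. The proof of
Theorem~\ref{initial} therefore also shows that $T\ls$ is the initial
completely iterative $H\ls$-monoid.
\end{rem}

\section{Uninterpreted Solutions}\label{schemes}

\begin{defi}[see \cite{AMV}]
Let $X$ be finitely presentable, and let $Y=X+I$ be pointed by~$\inr$. A
\emph{higher-order recursion scheme} is a morphism
$e\colon X\to R\otimes Y$. Put $v=\eta\otimes Y\colon Y\to R\otimes Y$.
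The scheme is \emph{guarded} if
\[e=[\varrho\otimes Y,\,v\cdot\inr]\cdot d\qquad
\text{for some } d\colon X\to HR\otimes Y+I.\]
A \emph{solution} of the scheme is a morphism $x\colon X\to R$ with
\[x=m\cdot(R\otimes[x,\eta])\cdot e.\]
\end{defi}

For $\lambda$-terms, $X$ is the presheaf of nonterminals, and guardedness
forbids a bare nonterminal as a right-hand side. A scheme with finite
right-hand sides, $X\to F\ls\otimes(X+V)$, is a special case: its
guardedness and its solutions are by definition those of its composite
with the morphism induced by $F\ls\subseteq R\ls$.

\begin{thm}\label{solve}
A guarded higher-order recursion scheme has exactly one solution.
\end{thm}

\begin{proof}
Consider the following equation $c$ in~$R$:
\[R\otimes Y\xrightarrow{\;r\otimes Y\;}HR\otimes Y+X+I
\xrightarrow{\;[\inl\cdot s,\ (s+\eta)\cdot d,\ \inr\cdot\eta]\;}
H(R\otimes Y)+R.\]

(1) \emph{The solutions of $c$ are in bijection with those of~$e$.}
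Taking the three summands in turn, $g\colon R\otimes Y\to R$ solves $c$
iff
\[g\cdot(\varrho\otimes Y)=\varrho\cdot Hg\cdot s,\qquad
g\cdot v\cdot\inl=[\varrho\cdot Hg\cdot s,\eta]\cdot d,\qquad
g\cdot v\cdot\inr=\eta.\]
By Theorem~\ref{rec}, the morphisms $g$ satisfying the first and third
conditions correspond bijectively to the morphisms
$x=g\cdot v\cdot\inl\colon X\to R$, via $g=[x,\eta]^\flat$. By
Lemma~\ref{comp}(a) we have $[x,\eta]^\flat=m\cdot(R\otimes[x,\eta])$.
For such~$g$ the right-hand side of the second condition equals
$g\cdot[\varrho\otimes Y,v\cdot\inr]\cdot d=g\cdot e$. So that condition
says precisely that $x$ solves~$e$.

(2) \emph{The equation $c$ has exactly one solution.}
The codomain of $d$ is the filtered colimit of the objects
$HW_j\otimes Y+I$. By Remark~\ref{tail}(3) we may assume that $d$ factors
through compatible morphisms $d_j\colon X\to HW_j\otimes Y+I$. In the
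definition of $c$ replace $r$ by $w_j$ and $d$ by~$d_j$. This gives
equations $W_j\otimes Y\to H(W_j\otimes Y)+R$, which are finitely
presentable because $Y=X+I$ is. By naturality of~$s$ they form a diagram
with colimit~$c$. Now apply (R3) and Lemma~\ref{colim}.
\end{proof}

\section{Solutions in Scott Models}

\noindent
A \emph{Scott model} is a poset $D$ with directed joins and a least
element, together with an embedding-projection pair exhibiting the
continuous maps $D\to D$ as a retract of~$D$, and a continuous operation
for each terminal. Let $\DD(\Gamma)$ be the set of continuous maps
$D^\Gamma\to D$, with renaming by precomposition. This presheaf is a
monoid: its unit $\iota$ gives the projections, and its multiplication
$m_D$ is composition. The usual interpretation of finite terms is a
morphism $\sem{-}\colon F\ls\to\DD$, see~\cite{FPT}.

\begin{defi}[see \cite{AMV}]
An \emph{interpreted solution} of $e\colon X\to F\ls\otimes(X+V)$ is a
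morphism $x\colon X\to\DD$ fixed by the map
\[\Phi(x)=m_D\cdot\bigl(\sem{-}\otimes[x,\iota]\bigr)\cdot e.\]
\end{defi}

\begin{thm}\label{least}
Every such scheme has an interpreted solution that is least in the
pointwise order.
\end{thm}

\begin{proof}
Renaming in $\DD$ preserves directed joins and least elements. So the
morphisms $X\to\DD$ have pointwise directed joins and a least element.
Let $p\in X(\Gamma)$, and write $e_\Gamma(p)=t[u]$ with
$t\in F\ls(\Delta)$ and $u\colon\Delta\to X(\Gamma)+\Gamma$. For
$z\in D^\Gamma$ we have
\[\Phi(x)_\Gamma(p)(z)=
\sem{t}\Bigl(\bigl([x_\Gamma,\iota_\Gamma](u(y))(z)\bigr)_{y\in\Delta}\Bigr).\]
Each argument of the continuous map $\sem{t}$ is either independent
of~$x$ or an evaluation $x_\Gamma(p')(z)$. Hence $\Phi$ is continuous,
and by Kleene's theorem it has a least fixed point.
\end{proof}

\section{Conclusions}

\noindent
Corollary~\ref{subst} and Theorems~\ref{solve} and~\ref{least} prove the
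three parts of Theorem~\ref{main}. By Remark~\ref{tail}(2),
Theorems~\ref{initial} and~\ref{solve} also give the general results
of~\cite{AMV} for the free iterative algebra on the unit. The monoid is
the same as there, because its multiplication is unique.

Names of bound variables enter only in Lemma~\ref{rat}, and the
uninterpreted semantics uses rational terms only through (R1)--(R3). For
another syntax with binding that fits Section~\ref{mon}, it is thus
enough to check these three properties.

\end{document}
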